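\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\MM}{\mathcal{M}}
\begin{document}

\title{Linear Scaling Electronic Structure Methods\\ with a Nearly Linear Prefactor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The cost per atom of an O(N) calculation grows when the gap or the temperature, of size $1/L$, becomes small, and when the tolerated error $\eps$ is reduced. In three dimensions the Fermi Operator Expansion has a prefactor $L^4$. Later methods give $L/\eps^2$ or, with the fastest known matrix multiplication, $L^{3/2}$. This article constructs a randomized algorithm for the elements of the density matrix that determine the charge density, the energy and the forces. Up to subpolynomial factors, its prefactor is proved to be $L+(L/\eps)^{3/4}$ for an error $\eps$ in every element, and $L+1/\eps$ for a mean error $\eps$. For a metal at zero temperature with a bounded density of states it is $1/\eps$. No periodicity is assumed. The gain comes from sampling only on a system of separating walls, where a large block of random vectors can be propagated for about the price of one.

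\tableofcontents

\section{Introduction}

An O(N) method treats a system of size $N$ in a time
\begin{equation}
T_{CPU}=c_1N ,
\end{equation}
and its usefulness is decided by the prefactor $c_1$. Let $1/L$ be the gap or the electronic temperature in units of the band width. Goedecker (1999) compared the basic methods in three dimensions for large $L$. He found $c_1\propto L^{13/2}$ for Density Matrix Minimization (DMM) and $c_1\propto L^4$ for the Fermi Operator Expansion (FOE), which was the best of the methods compared.

Two developments have since lowered the exponent. The first combines a pole expansion with selected inversion (Lin {\it et al.,} 2009, Lin {\it et al.,} 2013). Restricted to a localization region, either by Divide and Conquer (Yang and Lee 1995) or by incomplete factorization (Etter 2020), it gives $c_1\propto L^3$. With the recent bound $9/4$ on the exponent of matrix multiplication (OpenAI 2026), the Divide and Conquer version costs $L^{3/2}$. The second is the stochastic approach (Baer {\it et al.,} 2013, Cai and Lindsey 2025), which applies a Chebyshev expansion to $\eps^{-2}$ random vectors and gives $c_1\propto L/\eps^2$. Multilevel sampling can remove the dependence on temperature but retains the factor $\eps^{-2}$ (Quan and Chen 2025). Moussa and Baczewski (2019) tested localized methods, randomized methods and hybrids of the two, and identified cold metals as the difficult case.

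Let us state the problem precisely. The system consists of $N$ sites that form a cube $\Lambda\subset\mathbb Z^3$. Each site carries at most $m_b$ orthonormal basis functions and may be empty. Basis functions are labeled by $x,y$, and $|x-y|$ is the distance between their sites in the maximum norm. A set of sites is identified with the basis functions on it. The Hamiltonian $H$ is any real symmetric matrix with $H_{xy}=0$ for $|x-y|>1$. An orthogonal Tight Binding model of finite range and bounded atomic density has this form if each site is a box as large as the range.

Given a chemical potential $\mu$ and a temperature $T\ge0$, we put $X=H-\mu$ and choose units such that $k_B=1$ and $\|X\|\le1$. The density matrix is
\begin{equation}
F=f(X),\qquad f(z)=\frac1{1+e^{z/T}} .
\end{equation}
At $T=0$, $f$ is the step function with $f(0)=1/2$. We want the {\it short-range elements} $F_{xy}$, $|x-y|\le1$. They give the charge density, the band structure energy $Tr[FH]$ and the Hellmann-Feynman forces. The error of a random approximation $\hat F$ is measured by
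\begin{equation}
e_{xy}=\big(\mathbb E\,|\hat F_{xy}-F_{xy}|^2\big)^{1/2},\qquad
e_{max}=\max_{|x-y|\le1}e_{xy},\qquad
e_{mean}=\frac1N\sum_{|x-y|\le1}e_{xy} .
\end{equation}
For metals we also need the spectral weight of a basis function near the Fermi level,
\begin{equation}\label{nu}
\nu_x(\eta)=\left(\frac{\eta^2}{X^2+\eta^2}\right)_{xx}\le1 .
\end{equation}
The ratio $\nu_x(\eta)/(\pi\eta)$ is the local density of states at $\mu$ with Lorentzian broadening $\eta$.

We count exact arithmetic operations, square roots and draws of Gaussian random numbers. Constants in $O(\cdot)$ may depend on $m_b$. The sign $\lesssim$ also hides a factor $C_\delta(L/\eps)^\delta$, where $\delta>0$ is arbitrary. In statement (C) it is to be read with $L=D/\eps$. No hidden factor depends on $N$ or $H$. For $0<\eps\le1/3$ and given $L,D\ge1$ we will prove the following.

\begin{itemize}
\item[(A)] Suppose that $T\ge1/L$, or that $X$ has no eigenvalue in $(-1/L,1/L)$. Then $e_{max}=O(\eps)$ is reached with
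\begin{equation}\label{resA}
c_1\lesssim L+(L/\eps)^{3/4} .
\end{equation}
\item[(B)] Under the same assumption, $e_{mean}=O(\eps)$ is reached with
\begin{equation}\label{resB}
c_1\lesssim L+1/\eps .
\end{equation}
\item[(C)] Let $T\ge0$ be arbitrary and assume no gap. If $\nu_x(\eta)\le D\eta$ for all $x$ and all $\eta\ge\eps/D$, then $e_{max}=O(\eps)$ is reached with
\begin{equation}\label{resC}
c_1\lesssim\min(1/T,\,D/\eps)+(D/\eps)^{3/4} .
\end{equation}
In particular $c_1\lesssim D/\eps$ at zero temperature. If only the average $N^{-1}\sum_x\nu_x(\eta)$ is bounded by $D\eta$, the same holds for $e_{mean}$.
\end{itemize}

The algorithm performs selected inversion inside cells of side $\ell$ and uses sampling for the coupling between cells. This splitting is the block Rao-Blackwellized estimator of Sid\'en {\it et al.} (2018), which is the closest earlier work. Embedded fragments and energy windows serve a similar purpose in stochastic Density Functional theory (Neuhauser {\it et al.,} 2014, Chen {\it et al.,} 2021). In these schemes each random vector is generated on the whole system, so the cost is proportional to the number of vectors. The new element here is a sampler that works only on the walls between the cells. It needs about $L/\ell$ steps for every Hamiltonian, and each step consists of products of dense matrices. Up to $\ell$ vectors can then be generated for the asymptotic cost of one.

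\section{Locality in energy}\label{energy}

Only states close to the Fermi level make the density matrix long ranged. We therefore split $F$ into energy shells, in the spirit of Baer and Head-Gordon (1998) and Lin {\it et al.} (2009). For $\eta>0$ define
\begin{equation}\label{shell}
M=X^2+\eta^2,\qquad K=M^2,\qquad Y(\eta)=\eta^3XK^{-1}=g(X/\eta),\qquad g(u)=\frac{u}{(1+u^2)^2} .
\end{equation}
The matrices $M$ and $K$ are positive definite, with ranges 2 and 4. We use double poles because $Y$ is then a product of two factors, $\eta XM^{-1}$ and $\eta^2M^{-1}$, which are both concentrated near the Fermi level. This will keep the statistical error small.

For $T>0$ let $\theta_j=(2j+1)\pi T$. We have
\[
\tanh\frac z{2T}=4T\sum_{j\ge0}\frac z{z^2+\theta_j^2},\qquad
\frac z{z^2+\theta^2}=\int_\theta^\infty\frac{2\eta z}{(z^2+\eta^2)^2}\,d\eta .
\]
All terms have the sign of $z$, so sum and integral may be interchanged. This gives
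\begin{equation}\label{integral}
f(z)=\frac12-\frac12\int_0^\infty w(\eta)\,g(z/\eta)\,\frac{d\eta}\eta,\qquad
w(\eta)=\frac{8T}\eta\,\#\{j\ge0:\theta_j\le\eta\} .
\end{equation}
The count is at most $\eta/(\pi T)$. Hence $0\le w\le8/\pi$, and $w$ vanishes for $\eta<\pi T$. At $T=0$ the same formula holds with $w=4/\pi$, because $\int_0^\infty(1+u^2)^{-2}du=\pi/4$.

We cut off the integral at a lower limit $\eta_0$, to be chosen later, and at $\eta_1=2^J\eta_0$, where $J\ge0$ is the least integer with $\eta_1\ge1/\eps$. For $|z|\le1$ we have $|g(z/\eta)|\le1/\eta$, so the upper cutoff changes $f$ by less than $2\eps$. The lower cutoff has no effect if $\eta_0\le\pi T$. Otherwise it changes $f(z)$ by at most
\[
\frac4\pi\int_{|z|/\eta_0}^\infty\frac{du}{(1+u^2)^2}\le\frac{2\eta_0^2}{z^2+\eta_0^2} .
\]
By the Cauchy-Schwarz inequality in the eigenbasis of $X$, the element $F_{xy}$ then changes by at most $2\sqrt{\nu_x(\eta_0)\nu_y(\eta_0)}\le\nu_x(\eta_0)+\nu_y(\eta_0)$.

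The remaining integral is replaced by a quadrature of uniform error $\eps$, which is constructed in the Appendix. We obtain
\begin{equation}\label{expansion}
\Big|\Big(F-\frac12+\sum_k\gamma_kY(\eta^{(k)})\Big)_{xy}\Big|\le3\eps+
\begin{cases}0&\text{if }\eta_0\le\pi T,\\ \nu_x(\eta_0)+\nu_y(\eta_0)&\text{otherwise.}\end{cases}
\end{equation}
All nodes $\eta^{(k)}$ lie in $[\eta_0,\eta_1]$. Their number and the quantity $\Theta=\max(1,\sum_k|\gamma_k|)$ are bounded by a polynomial in $J$ and $\log(1/\eps)$. The nodes and weights are independent of $H$ and $N$, and we regard them as tabulated. It is now sufficient to calculate the short-range elements of each shell with an error of order
\begin{equation}
\tau=\eps/\Theta .
\end{equation}

\section{Basic strategies for a single energy shell}

In this section $\eta$ is fixed, and $\lambda=\max(1,1/\eta)$ is the associated length. There are two ways to calculate $Y=Y(\eta)$.
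\begin{itemize}
\item The Divide and Conquer method is deterministic and uses regions larger than $\lambda$. It is known, and we derive its cost for completeness.
\item The Separator Sampling method uses cells that can be much smaller than $\lambda$.
\end{itemize}
Both rest on dense matrix products and on selected inversion, which we describe first.

\subsection{Dense matrix products}

Let $\omega>2$ be an exponent such that two $n\times n$ matrices can be multiplied in $O(n^\omega)$ operations. A positive definite matrix can be inverted or Cholesky factorized at the same cost by block recursion (Strassen 1969, Bunch and Hopcroft 1974). Let $\MM(n,s)$ bound the cost of an $(n\times n)(n\times s)$ product and of an $(n\times s)(s\times n)$ product. As is standard, the two shapes have the same exponent.

We use the following result of OpenAI (2026) for square matrices and of Uzna\'nski (2026) for rectangular ones. It is proved over every field in Theorems 1.1 and 1.2 of Amanov {\it et al.} (2026). For fixed $0\le k\le1$ and $\delta>0$,
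\[
\MM(n,\lceil n^k\rceil)=
\begin{cases}O(n^{2+\delta})&\text{if }k\le1/2,\\ O(n^{1+k+1/(4k)+\delta})&\text{if }k\ge1/2.\end{cases}
\]
In particular every $\omega>9/4$ is admissible. On $[1/2,1]$ we have $1+k+1/(4k)\le7/4+k/2$. Rounding $k$ up to a fine finite grid makes the constants uniform, and so
\begin{equation}\label{mm}
\MM(n,s)\le C_\delta\,n^\delta\big(n^2+n^{7/4}s^{1/2}\big),\qquad1\le s\le n .
\end{equation}

\subsection{Selected Inversion with a prescribed boundary block}\label{selinv}

Let $A$ be a positive definite matrix of range at most 4, and let $R\subset\Lambda$ be a box with sides at most $m$. Its {\it collar} $\partial R$ consists of the sites of $\Lambda\setminus R$ within distance 4 of $R$. For a symmetric matrix $C$ on $\partial R$ define
\begin{equation}\label{UZ}
U_R=A_{\partial R,R}A_{RR}^{-1}A_{R,\partial R},\qquad
Z_R(C)=A_{RR}^{-1}\oplus0+E_RCE_R^\top,\qquad
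E_R=\begin{pmatrix}-A_{RR}^{-1}A_{R,\partial R}\\ I\end{pmatrix} .
\end{equation}
We claim that $U_R$, and all elements of $Z_R(C)$ with $|x-y|\le4$, can be calculated in $O(m^{2\omega})$ operations. The procedure is nested dissection (George 1973, Lipton {\it et al.,} 1979), followed by the recursion of Erisman and Tinney (1975).

For $m\le8$ all matrices have bounded size. Otherwise we cut every side longer than $m/2$ in the middle by a slab four sites thick. The union $\Xi$ of the slabs has $O(m^2)$ sites. It leaves at most eight boxes $R_i$ with sides at most $m/2$. They are not coupled by $A$, and $\partial R_i\subset\Xi\cup\partial R$.

In the upward sweep the $U_{R_i}$ are calculated recursively. Eliminating the $R_i$ leaves on $\Xi\cup\partial R$ the matrix
\[
\Phi=A|_{\Xi\cup\partial R}-\sum_iU_{R_i} .
\]
Its block $\Phi_{\Xi\Xi}$ is a Schur complement of $A_{RR}$ and is thus positive definite. With $P=-\Phi_{\Xi\Xi}^{-1}\Phi_{\Xi,\partial R}$, the elimination of $\Xi$ gives
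\[
U_R=A_{\partial R,\partial R}-\Phi_{\partial R,\partial R}-\Phi_{\partial R,\Xi}\,P .
\]

For the downward sweep let $E'$ extend a vector from $\Xi\cup\partial R$ into each $R_i$ by means of $E_{R_i}$. Block elimination gives
\[
E_R=E'\begin{pmatrix}P\\ I\end{pmatrix},\qquad
A_{RR}^{-1}\oplus0=\Big(\bigoplus_iA_{R_iR_i}^{-1}\Big)\oplus0+E'\,(\Phi_{\Xi\Xi}^{-1}\oplus0)\,E'^\top .
\]
Therefore the restriction of $Z_R(C)$ to $\Xi\cup\partial R$ is
\[
C'=\begin{pmatrix}\Phi_{\Xi\Xi}^{-1}+PCP^\top&PC\\ CP^\top&C\end{pmatrix},
\]
and its restriction to $R_i\cup\partial R_i$ is $Z_{R_i}(C'|_{\partial R_i})$. Every pair with $|x-y|\le4$ lies in one of these sets, so the recursion produces all required elements. The cost of each sweep obeys $t(m)\le8\,t(m/2)+O(m^{2\omega})$. Since $2\omega>3$, the claim follows.

\subsection{The Divide and Conquer method}\label{dc}

As shown in the Appendix, there is a polynomial $\pi_m$ of degree $m=O(\lambda\log(\lambda/\tau))$ that approximates $g(z/\eta)$ on $[-1,1]$ to within $\tau/2$. We tile $\Lambda$ by cubes of side $m$ and enlarge each by $m$ sites in all directions, within $\Lambda$, to a box $R$. Let $X_R$ be the restriction of $X$ to $R$.

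We now use the argument of Demko {\it et al.} (1984). A path of at most $m$ hops that starts in the central cube stays in $R$. Hence $\pi_m(X)_{xy}=\pi_m(X_R)_{xy}$ when $x$ is in the central cube and $y\in R$. Since $\|X_R\|\le1$, the element $g(X_R/\eta)_{xy}$ differs from $Y_{xy}$ by at most $\tau$. The short-range elements of $g(X_R/\eta)$ follow from section~\ref{selinv}, applied to $A=(X_R^2+\eta^2)^2$ with an empty collar. If $m$ exceeds the side of $\Lambda$, we take $R=\Lambda$. In either case the cost per site is
\begin{equation}\label{cdc}
c_{DC}\lesssim\lambda^{2\omega-3},\qquad\text{and hence}\qquad c_{DC}\lesssim\lambda^{3/2} .
\end{equation}

\subsection{The Separator Sampling method}

Here we assume $\eta\le1$, so that $\lambda=1/\eta$. The method has two integer parameters, a cell size $\ell\ge8$ and a number of random vectors $s\ge1$. If $\ell$ exceeds the side of $\Lambda$, section~\ref{selinv} with $R=\Lambda$ and $A=K$ gives the exact answer at a cost $O(\ell^{2\omega-3})$ per site. We exclude this case. After adding empty sites, which changes $N$ by a bounded factor, we may take $\Lambda=\{0,\dots,h\ell+3\}^3$ with $h$ an integer.

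\subsubsection{Reduction to the separator}

The separator $\Gamma$ consists of the sites with some coordinate congruent to $0,1,2$ or $3$ modulo $\ell$. It carries $|\Gamma|=O(N/\ell)$ basis functions. Its complement $Q$ is the union of the cells
\[
Q_j=\prod_{a=1}^3\{\ell j_a+4,\dots,\ell j_a+\ell-1\},\qquad j\in\{0,\dots,h-1\}^3 .
\]
Different cells are coupled neither by $M$ nor by $K$. Each collar $\partial Q_j$ lies in $\Gamma$ and has $O(\ell^2)$ sites. The closed cells $Q_j\cup\partial Q_j=\prod_a\{\ell j_a,\dots,\ell j_a+\ell+3\}$ overlap, and every pair with $|x-y|\le4$ lies in one of them.

For $A=M$ or $A=K$, let $E_A$ extend a vector $u$ on $\Gamma$ by the values $-A_{QQ}^{-1}A_{Q\Gamma}u$ on $Q$. Let $S_A=E_A^\top AE_A$ be the Schur complement. We recall that
\begin{equation}\label{block}
A^{-1}=A_{QQ}^{-1}\oplus0+E_AS_A^{-1}E_A^\top,\qquad
u^\top S_Au=\min_{v|_\Gamma=u}v^\top Av ,
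\end{equation}
where the minimum is attained at $v=E_Au$. In particular $S_A^{-1}=(A^{-1})_{\Gamma\Gamma}$. Taking $A=K$ we get
\begin{equation}\label{split}
Y=\eta^3X\left(K_{QQ}^{-1}\oplus0+E_KCE_K^\top\right),\qquad C=(K^{-1})_{\Gamma\Gamma} .
\end{equation}
On the $j$-th closed cell the bracket equals $Z_{Q_j}(C|_{\partial Q_j})$. The short-range elements of $Y$ involve the bracket only up to distance 2. By section~\ref{selinv} they are therefore available as soon as the blocks of $C$ on the collars are known.

We estimate these blocks by sampling. For this we pass from $K$ to the better conditioned matrix $M$ and write $S=S_M$. By Equation~(\ref{block}) the columns of $M^{-1}$ belonging to $\Gamma$ form the matrix $E_MS^{-1}$. Since $K^{-1}=M^{-2}$,
\begin{equation}\label{SWS}
C=S^{-1}WS^{-1},\qquad W=E_M^\top E_M .
\end{equation}
Both $S$ and $W$ are sums of local pieces,
\begin{equation}\label{pieces}
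S=M_{\Gamma\Gamma}-\sum_jU_j,\qquad W=I+\sum_jW_j,\qquad
W_j=M_{\partial Q_j,Q_j}(M_{Q_jQ_j})^{-2}M_{Q_j,\partial Q_j}=-\frac{\partial U_j}{\partial(\eta^2)} ,
\end{equation}
where $U_j$ is the matrix $U_{Q_j}$ of Equation~(\ref{UZ}) for $A=M$. The upward sweep uses only rational operations with nonzero divisors. If we carry along the derivative of each intermediate quantity with respect to $\eta^2$, it also yields $W_j$, at a constant multiple of the cost.

Each basis function of $\Gamma$ lies in at least one and at most eight collars. Let $\Delta_j$ be the diagonal matrix on $\partial Q_j$ that contains the reciprocals of these multiplicities. Then $W=\sum_j(W_j+\Delta_j)$. Each term is positive definite on its collar and has a Cholesky factorization $V_jV_j^\top$. Placing the $V_j$ side by side gives a matrix $V$ with $VV^\top=W$. If $\xi$ is a standard Gaussian vector, then by Equation~(\ref{SWS}) the solution of
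\begin{equation}\label{sample}
S\phi=V\xi
\end{equation}
has covariance $C$. Sampling by solving a system with locally generated noise is an idea of Papandreou and Yuille (2010). What matters here is that Equation~(\ref{sample}) contains no vector on the interior of a cell.

We solve it approximately for $s$ independent vectors $\xi_t$ and call the results $\tilde\phi_t$. The estimate $\hat Y$ is Equation~(\ref{split}) with $C$ replaced by
\begin{equation}
\hat C=\frac1s\sum_{t=1}^s\tilde\phi_t\tilde\phi_t^\top .
\end{equation}
Only the collar blocks of $\hat C$ are ever formed.

\subsubsection{The number of iterations}

We precondition Equation~(\ref{sample}) by an overlapping additive Schwarz method. The analysis follows the usual stable splitting argument (Toselli and Widlund 2005). Such preconditioners have been applied to normal equations by Al Daas {\it et al.} (2022), and nested dissection with fast multiplication has been combined with preconditioned iteration by Kyng {\it et al.} (2018).

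For $i\in\mathbb Z^3$ define the hat function
\[
\chi_i(x)=\prod_{a=1}^3\max\big(0,\,1-|x_a/\ell-i_a|\big) .
\]
We have $\sum_i\chi_i=1$ and $\sum_i\chi_i^2\le1$. At most eight of the $\chi_i$ are nonzero at any site, and $|\chi_i(x)-\chi_i(y)|\le3/\ell$ for $|x-y|\le1$. The patch $\Gamma_i$ is the part of $\Gamma$ where $\chi_i>0$. There are $O(N/\ell^3)$ nonempty patches, each of size $O(\ell^2)$. The preconditioner is
\[
B=\sum_iB_i,\qquad B_i=(S_{\Gamma_i\Gamma_i})^{-1}\oplus0 .
\]
We claim that for every Hamiltonian the spectrum of $BS$ lies in the interval
\begin{equation}\label{spectrum}
[1/\kappa,\,64],\qquad\kappa=2+2c_0(\lambda/\ell)^2,\qquad c_0=3888\,m_b .
\end{equation}

In the inner product $\langle u,u'\rangle_S=u^\top Su'$, the matrix $\Pi_i=B_iS$ is the orthogonal projection onto the vectors supported in $\Gamma_i$. By Equation~(\ref{pieces}), $S$ has range at most $\ell+3$. Two different patches whose indices agree modulo 4 are more than $2\ell$ apart and are therefore orthogonal. Thus $BS=\sum_i\Pi_i$ is a sum of 64 orthogonal projections, which gives the upper bound.

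For the lower bound take $u$ on $\Gamma$, and put $u_i=\chi_iu$ and $v=E_Mu$. Then
\begin{equation}\label{energyv}
\|u\|_S^2=\|Xv\|^2+\eta^2\|v\|^2 .
\end{equation}
The vector $\chi_iv$ is an extension of $u_i$. The minimum property in Equation~(\ref{block}) therefore gives
\begin{equation}\label{piece}
\|u_i\|_S^2\le\|X\chi_iv\|^2+\eta^2\|\chi_iv\|^2
\le2\|\chi_iXv\|^2+2\|[X,\chi_i]v\|^2+\eta^2\|\chi_iv\|^2 .
\end{equation}
Since $\sum_yX_{xy}^2\le1$, the Cauchy-Schwarz inequality yields
\[
\big|([X,\chi_i]v)_x\big|^2\le\sum_{y:\,|x-y|\le1}\big(\chi_i(y)-\chi_i(x)\big)^2v_y^2 .
\]
For each pair $x,y$ at most 16 indices $i$ contribute, each with a factor of at most $9/\ell^2$. Each $y$ occurs for at most $27m_b$ values of $x$. Hence $\sum_i\|[X,\chi_i]v\|^2\le c_0\|v\|^2/\ell^2$. Summing Equation~(\ref{piece}) over $i$ and using Equation~(\ref{energyv}), we find $\sum_i\|u_i\|_S^2\le\kappa\|u\|_S^2$. Consequently
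\[
\|u\|_S^2=\sum_i\langle\Pi_iu,u_i\rangle_S\le\Big(\sum_i\|\Pi_iu\|_S^2\Big)^{1/2}\sqrt\kappa\,\|u\|_S .
\]
As $\sum_i\|\Pi_iu\|_S^2=\langle u,BSu\rangle_S$, this proves the lower bound in Equation~(\ref{spectrum}).

We now run $n_{it}$ steps of the preconditioned Chebyshev iteration for this interval, starting from zero. Each step applies $S$ and $B$ once. The result is
\begin{equation}\label{cheb}
\tilde\phi=\big(I-\varrho(BS)\big)S^{-1}V\xi .
\end{equation}
Here $\varrho$ is the shifted Chebyshev polynomial with $\varrho(0)=1$, which is bounded by $2\exp(-2n_{it}/\sqrt{64\kappa})$ on the interval. The norm of $\varrho(BS)$ in the $S$ inner product falls below $\sigma=\tau\eta^4/3$ after
\begin{equation}\label{nit}
n_{it}=O\big((1+\lambda/\ell)\log(\lambda/\tau)\big)
\end{equation}
steps.

\subsubsection{The statistical error}

Let $G=E_KS^{-1}V$. Denote by $\alpha_x$ the $x$-th row of $\eta XG$, and by $\beta_x$ the $x$-th row of $\eta^2G$. Since $GG^\top=E_KCE_K^\top$, the part of $Y_{xy}$ that depends on $C$ is $\alpha_x\cdot\beta_y$. Put $p_x=\max(\|\alpha_x\|^2,\|\beta_x\|^2)$. We claim that
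\begin{equation}\label{px}
p_x\le\nu_x(\eta)\le1,\qquad\sum_xp_x\le2|\Gamma|=O(N/\ell) .
\end{equation}

Equation~(\ref{block}) shows that $GG^\top\le M^{-2}$ as quadratic forms. Therefore
\[
\eta^2XGG^\top X\le\eta^2X^2M^{-2}\le\eta^2M^{-1},\qquad
\eta^4GG^\top\le\eta^4M^{-2}\le\eta^2M^{-1} .
\]
The diagonal elements of the two matrices on the left are $\|\alpha_x\|^2$ and $\|\beta_x\|^2$, which gives the first claim. Both matrices have norm at most 1 and rank at most $|\Gamma|$. Their traces are thus at most $|\Gamma|$, which gives the second claim. Note that the second claim holds however many states lie near the Fermi level.

Suppose first that Equation~(\ref{sample}) is solved exactly. Then $\alpha_x\cdot\beta_y$ is estimated by the average of $(\alpha_x\cdot\xi_t)(\beta_y\cdot\xi_t)$ over $t$. For a standard Gaussian vector,
\begin{equation}\label{wick}
\mathbb E\,(\alpha\cdot\xi)(\beta\cdot\xi)=\alpha\cdot\beta,\qquad
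\mathbb E\,(\alpha\cdot\xi)^2(\beta\cdot\xi)^2=\|\alpha\|^2\|\beta\|^2+2(\alpha\cdot\beta)^2 .
\end{equation}
The average is therefore unbiased and has variance at most $2p_xp_y/s$.

The iteration~(\ref{cheb}) replaces $G$ by $\tilde G=G-E_K\varrho(BS)S^{-1}V$. We bound the three factors of the correction in the Euclidean norm.
\begin{itemize}
\item From $\eta^4\le K\le4$ and the minimum property, $\eta^4\|E_Ku\|^2\le u^\top K_{\Gamma\Gamma}u\le4\|u\|^2$. Hence $\|E_K\|\le2/\eta^2$.
\item From $\eta^2\le M\le2$ and $S^{-1}=(M^{-1})_{\Gamma\Gamma}$ we get $\eta^2\le S\le2$. Hence $\|\varrho(BS)\|\le\sqrt2\,\sigma/\eta$.
\item Finally $\|S^{-1}V\|=\|C\|^{1/2}\le1/\eta^2$.
\end{itemize}
Thus $\|\tilde G-G\|\le3\sigma/\eta^5=\tau/\eta$, and each row $\alpha_x$ or $\beta_y$ changes by at most $\tau$. The rows have norm at most 1 before the change and at most 2 after it. By Equation~(\ref{wick}), each product $(\alpha_x\cdot\xi_t)(\beta_y\cdot\xi_t)$ changes by at most $\sqrt3\,(2\tau+\tau)\le6\tau$ in the root mean square. Altogether
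\begin{equation}\label{error}
\big(\mathbb E\,|\hat Y_{xy}-Y_{xy}|^2\big)^{1/2}\le\frac{p_x+p_y}{\sqrt s}+6\tau .
\end{equation}

\subsubsection{The operation count}

There are $O(N/\ell^3)$ cells and patches, and all dense blocks have dimension $O(\ell^2)$. The work per cell is as follows.
\begin{itemize}
\item Setting up $U_j$, $W_j$, $V_j$ and $B_i$ costs $O(\ell^{2\omega})$.
\item Applying $V$ to all $s$ random vectors at once costs $O(\MM(\ell^2,s))$.
\item Each iteration applies $S$ and $B$ to all $s$ vectors at once and costs $O(\MM(\ell^2,s))$.
\item Forming the collar block of $\hat C$ costs $O(\MM(\ell^2,s))$.
\item The two sweeps for $K$ and the final multiplication by $\eta^3X$ cost $O(\ell^{2\omega})$.
\end{itemize}
With Equation~(\ref{nit}) the cost per site is
\begin{equation}\label{cgen}
c_{SS}\lesssim\ell^{2\omega-3}+\Big(1+\frac\lambda\ell\Big)\frac{\MM(\ell^2,s)}{\ell^3} .
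\end{equation}
For $s\le\ell^2$, Equation~(\ref{mm}) gives $\MM(\ell^2,s)/\ell^3\lesssim\ell+\sqrt{\ell s}$. Hence
\begin{equation}\label{css}
c_{SS}\lesssim\ell^{3/2}+\lambda\left(1+\sqrt{s/\ell}\,\right) .
\end{equation}
An ordinary stochastic calculation with the same number of vectors costs $\lambda s$.

\section{The scaling of the prefactor}

We can now prove (A), (B) and (C). The number of shells and the factor $\Theta=\eps/\tau$ are polylogarithmic. Both error measures obey the triangle inequality. It therefore suffices to bound the cost of calculating any one shell with error $O(\tau)$.

Suppose that $\nu_x(\eta)\le p$ for all $x$, where $\tau\le p\le1$, and put $r=p/\tau\ge1$. We claim that a uniform error $O(\tau)$ is reached at a cost per site
\begin{equation}\label{cshell}
c_{shell}\lesssim\lambda+(\lambda r)^{3/4} .
\end{equation}
If $r\ge\lambda$, we use Divide and Conquer, which costs $\lambda^{3/2}\le(\lambda r)^{3/4}$. This case includes all shells with $\eta\ge1$. If $r<\lambda$, we use Separator Sampling with
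\[
s=\lceil r^2\rceil,\qquad\ell=\max\big(8,\lceil\sqrt{\lambda r}\,\rceil\big) .
\]
Then $\ell\ge r$, so that $s\le\ell^2$. By Equations~(\ref{px}) and~(\ref{error}) the error is at most $8\tau$. Both $\ell^{3/2}$ and $\lambda\sqrt{s/\ell}$ are $O((\lambda r)^{3/4})$, and Equation~(\ref{css}) gives the claim.

Each $x$ occurs in a bounded number of short-range pairs. If we only know that $N^{-1}\sum_x\nu_x(\eta)=O(p)$, the same choices therefore give a mean error $O(\tau)$.

\subsection{Systems with a gap or a finite temperature}

The case of a gap reduces to that of a finite temperature. Let $T'=1/(L\ln(1/\eps))$. If $T<T'$ and $|z|\ge1/L$, the Fermi distributions at $T$ and $T'$ both lie within $\eps$ of the step function, and on the same side of it. Raising the temperature to $T'$ thus changes $F$ by at most $\eps$ in norm. We may therefore assume $T\ge T'$ in all cases and choose $\eta_0=\pi T$. The right hand side of Equation~(\ref{expansion}) is then $3\eps$, and every shell has $\lambda\lesssim L$.

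Statement (A) is Equation~(\ref{cshell}) with $p=1$.

For statement (B), the shells with $\eta>1$ are treated by Divide and Conquer at polylogarithmic cost. For all others we take
\[
s=\ell=\max\big(8,\lceil\tau^{-2/3}\rceil\big) .
\]
By Equation~(\ref{error}) and the second bound in Equation~(\ref{px}), the mean error is
\begin{equation}\label{meanerr}
O\Big(\frac1{\ell\sqrt s}+\tau\Big)=O(\tau) .
\end{equation}
By Equation~(\ref{css}) the cost is $\lesssim\ell^{3/2}+\lambda\lesssim1/\eps+L$. This proves (B).

\subsection{Metals down to zero temperature}

Under the assumption of (C) we choose $\eta_0=\max(\pi T,\eps/D)$. If $\eta_0>\pi T$, then $\nu_x(\eta_0)\le\eps$. The right hand side of Equation~(\ref{expansion}) is thus at most $5\eps$ in both cases. For the shell at $\eta\ge\eta_0$ we may take $p=\min(1,D\eta)$, which is at least $\eps$. Then
\[
\lambda\le1+\min(1/T,\,D/\eps),\qquad\lambda r=\lambda p/\tau\le D/\tau .
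\]
Equation~(\ref{cshell}) now gives Equation~(\ref{resC}). Under the averaged assumption we have $N^{-1}\sum_x\nu_x(\eta)\le m_b\,p$. The truncation error is then $O(\eps)$ in the mean, and the same argument applies to $e_{mean}$. This proves (C).

\section{Comparison with other O(N) methods}

Table 1 lists the prefactors in three dimensions, without subpolynomial factors. The first two entries are the estimates of Goedecker (1999). In the last column the earlier methods are used with a smearing of order $\eps$, which is what the assumption of (C) guarantees to be sufficient.

\begin{center}
Table 1: The prefactor $c_1$, with $D$ fixed in the last column.\\[1ex]
\begin{tabular}{|l||c|c|}\hline
Method&Gap or temperature $1/L$&Metal at $T=0$\\ \hline\hline
DMM&$L^{13/2}$&--\\
FOE&$L^4$&$\eps^{-4}$\\
Localized selected inversion&$L^3$&$\eps^{-3}$\\
\quad with exponent $9/4$&$L^{3/2}$&$\eps^{-3/2}$\\
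Stochastic&$L/\eps^2$&$\eps^{-2}$ (multilevel)\\ \hline
This work, uniform error&$L+(L/\eps)^{3/4}$&$\eps^{-1}$\\
This work, mean error&$L+1/\eps$&$\eps^{-1}$\\ \hline
\end{tabular}
\end{center}

\begin{itemize}
\item Dependence on the gap or the temperature:\newline
A polynomial that follows $f$ or $f^{1/2}$ on $[-1,1]$ at $T=1/L$ has a slope of order $L$ near $z=0$. By Bernstein's inequality its degree is at least of order $L$. Applying it to a single vector by the Chebyshev recursion thus takes of the order of $NL$ operations. For essentially this cost we obtain all short-range elements with uniform error $L^{-1/3}$, or with mean error $1/L$. At these accuracies the best earlier entry of the table is $L^{3/2}$.

\item Dependence on the accuracy:\newline
Write $\eps=L^{-a}$. The best earlier exponent of $L$ is $\min(1+2a,3/2)$. Statement (A) gives $\max(1,3(1+a)/4)$, which is smaller for every $0<a<1$. For $a\ge1$ it does not improve on Divide and Conquer. Statement (B) gives $\max(1,a)$, and its useful range is $2/3<a<3/2$. For smaller $a$ it is cheaper to omit the sampling, since $\hat C=0$ and $\ell\approx1/\tau$ already give a mean error $O(\tau)$ by Equation~(\ref{px}).

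\item Metals:\newline
The exponent 1 in (C) does not follow from choosing the better of the earlier methods for each shell. For fixed $D$ that choice costs $\min(\lambda^{3/2},\lambda r^2)$ with $r\approx1/(\lambda\eps)$. This reaches $\eps^{-6/5}$ at $\lambda=\eps^{-4/5}$.

\item Dependence on the multiplication algorithm:\newline
The bound $D/\eps$ for metals does not need the results of 2026. Cutting a rectangular product into square ones gives $\MM(n,s)=O(n^2s^{\omega-2})$ for $s\le n$. With $\ell=\max(8,\lceil r\rceil)$ and $s=\lceil r^2\rceil$, Equations~(\ref{cdc}) and~(\ref{cgen}) replace Equation~(\ref{cshell}) by
\[
c_{shell}\lesssim\lambda\,\min(\lambda,r)^{2\omega-4} .
\]
This is at most $\lambda r\le D/\tau$ as soon as $\omega\le5/2$, which is true for the algorithm of Coppersmith and Winograd (1990).

A gain remains even with ordinary multiplication. Equation~(\ref{cgen}) then reads $c_{SS}\lesssim\ell^3+(\ell+\lambda)s$. For $\eps^{-1/2}\le L\le\eps^{-3}$ take $\ell=\max(8,\lceil(L/\eps^2)^{1/5}\rceil)$ and $s=\lceil(\tau\ell)^{-2}\rceil$. In this range $\ell=O(L)$ and $\ell=O(1/\eps)$, and Equation~(\ref{meanerr}) still holds. Under the assumption of (B), a mean error $O(\eps)$ is therefore reached with
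\[
c_1\lesssim(L/\eps^2)^{3/5} .
\]
At $\eps=1/L$ this is $L^{9/5}$, while localized selected inversion and the stochastic method both cost $L^3$.
\end{itemize}

\section{Some further aspects of the method}

The averaged assumption in (C) holds for every Hamiltonian at most chemical potentials. The quantity $(N\eta)^{-1}\sum_x\nu_x(\eta)$ is $\pi$ times the Poisson integral, at $\mu$, of the density of states per site. This is a measure of mass at most $m_b$, and its Poisson integral is bounded by its Hardy-Littlewood maximal function. By the weak type inequality for that function, the assumption fails only for a set of $\mu$ of Lebesgue measure $O(1/D)$.

The uniform bounds can be made to hold for all elements simultaneously. If $e_{max}\le c\,\eps$, one run misses a given element by more than $2c\,\eps$ with probability at most $1/4$. The elementwise median of $O(\log N)$ independent runs is then within $2c\,\eps$ of all short-range elements with probability at least $1-1/N$.

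Periodic boundary conditions and complex Hamiltonians only change $m_b$. A periodic cube of side $n$ is folded onto an open one by mapping each coordinate $x_a$ to $\min(x_a,n-1-x_a)$. This merges at most eight sites into one and keeps neighbors within distance 1. A Hermitian matrix $H_1+iH_2$ is replaced by the real symmetric matrix $\bigl(\begin{smallmatrix}H_1&-H_2\\ H_2&H_1\end{smallmatrix}\bigr)$. This replacement commutes with taking real functions of the matrix.

\section{Conclusions}

In three dimensions the charge density, the energy and the forces can be calculated with a mean error $\eps$ at a cost per atom that is nearly linear in the sum $L+1/\eps$. For a metal at zero temperature with a bounded density of states the cost is nearly linear in $1/\eps$. These are asymptotic upper bounds in exact arithmetic, for a given Hamiltonian and chemical potential in an orthogonal basis. The constants in the fastest multiplication algorithms are very large, and no numerical tests have been made, so nothing is claimed about cross over points. Rounding errors and self-consistency have not been analyzed, and we have not shown that the exponents are optimal.

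\section{Appendix: Approximation properties of the shell function}

We use Theorem 8.2 of Trefethen (2013). Suppose that a function is analytic and bounded by $b$ inside the ellipse with foci $\pm1$ whose semi-axes add up to $\rho>1$. Then its Chebyshev series, truncated at degree $m$, has error at most $2b\rho^{-m}/(\rho-1)$ on $[-1,1]$. Its interpolant in $m+1$ Chebyshev points has at most twice this error.

Let us first consider $g(z/\eta)$ as a function of $z$. For $|{\rm Im}\,u|\le1/2$ the smaller of $|u+i|$ and $|u-i|$ is at least $1/2$, and the larger is at least $\max(1,|u|)$. Hence $|g(u)|\le4$. The ellipse with semi-minor axis $1/(2\lambda)\le\eta/2$ has $\rho\ge1+1/(2\lambda)$. The truncation error is thus at most
\[
16\lambda\left(1+\frac1{2\lambda}\right)^{-m} .
\]
It is below $\tau/2$ for some $m=O(\lambda\log(\lambda/\tau))$, as was used in section~\ref{dc}.

Let us next consider it as a function of $\eta$, for real $z$. In the sector $|\arg\eta|\le\pi/4$ we have
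\[
|z^2+\eta^2|^2\ge z^4+|\eta|^4\ge|z|\,|\eta|^3 ,
\]
and so $|g(z/\eta)|\le1$. The ellipse with $\rho=2$ around an interval $[a,2a]$ satisfies ${\rm Re}\,\eta\ge7a/8$ and $|{\rm Im}\,\eta|\le3a/8$. It therefore lies in this sector. Interpolation in $q+1$ Chebyshev points $\eta^{(k)}$ of $[a,2a]$ thus has error at most $4\cdot2^{-q}$, uniformly in $z$.

We insert the interpolant into Equation~(\ref{integral}) on each of the $J$ octaves of $[\eta_0,\eta_1]$. With the Lagrange polynomials $l_k$, the weights are
\[
\gamma_k=\frac12\int_a^{2a}w(\eta)\,l_k(\eta)\,\frac{d\eta}\eta .
\]
Since $\frac12\int_a^{2a}w\,d\eta/\eta\le(4/\pi)\ln2<1$, the total quadrature error is at most $4J\,2^{-q}$. This is below $\eps$ for $q=\lceil\log_2(4(J+1)/\eps)\rceil$. There are $J(q+1)$ nodes. The Lebesgue constant of the Chebyshev points is $O(\log q)$, so that $\sum_k|\gamma_k|=O(J\log q)$. These are the properties used in section~\ref{energy}.

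\section{References}
\setlength{\parindent}{0pt}
\setlength{\parskip}{0.6ex}

Al Daas, H., P. Jolivet and J. Scott, SIAM J. Sci. Comput. {\bf 44}, A1047 (2022), arXiv:2107.09006

Amanov, A., M. van den Berg and J. Zuiddam, {\it ``Multiplying matrices via polynomials: exposition and barriers''}, arXiv:2610.30054 (2026)

Baer, R., and M. Head-Gordon, Phys. Rev. B {\bf 58}, 15296 (1998)

Baer, R., D. Neuhauser and E. Rabani, Phys. Rev. Lett. {\bf 111}, 106402 (2013)

Bunch, J., and J. Hopcroft, Math. Comp. {\bf 28}, 231 (1974)

Cai, Y., and M. Lindsey, arXiv:2504.15816 (2025)

Chen, M., R. Baer, D. Neuhauser and E. Rabani, J. Chem. Phys. {\bf 154}, 204108 (2021), arXiv:2101.05906

Coppersmith, D., and S. Winograd, J. Symbolic Comput. {\bf 9}, 251 (1990)

Demko, S., W. Moss and P. Smith, Math. Comp. {\bf 43}, 491 (1984)

Erisman, A., and W. Tinney, Commun. ACM {\bf 18}, 177 (1975)

Etter, S., arXiv:2001.06211 (2020)

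George, A., SIAM J. Numer. Anal. {\bf 10}, 345 (1973)

Goedecker, S., Rev. Mod. Phys. {\bf 71}, 1085 (1999), arXiv:cond-mat/9806073

Kyng, R., R. Peng, R. Schwieterman and P. Zhang, arXiv:1805.09442 (2018)

Lin, L., J. Lu, L. Ying and W. E, Chin. Ann. Math. B {\bf 30}, 729 (2009)

Lin, L., M. Chen, C. Yang and L. He, J. Phys.: Condens. Matter {\bf 25}, 295501 (2013)

Lipton, R., D. Rose and R. Tarjan, SIAM J. Numer. Anal. {\bf 16}, 346 (1979)

Moussa, J., and A. Baczewski, Electron. Struct. {\bf 1}, 033001 (2019), arXiv:1812.05264

Neuhauser, D., R. Baer and E. Rabani, J. Chem. Phys. {\bf 141}, 041102 (2014)

OpenAI, {\it ``An Upper Bound of 9/4 for the Matrix Multiplication Exponent''}, preprint, github.com/openai/math (2026)

Papandreou, G., and A. Yuille, Advances in Neural Information Processing Systems {\bf 23} (2010)

Quan, X., and H. Chen, arXiv:2512.04860 (2025)

Sid\'en, P., F. Lindgren, D. Bolin and M. Villani, J. Comput. Graph. Stat. {\bf 27}, 898 (2018), arXiv:1705.08656

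Strassen, V., Numer. Math. {\bf 13}, 354 (1969)

Toselli, A., and O. Widlund, {\it ``Domain Decomposition Methods: Algorithms and Theory''}, Springer, Berlin, 2005

Trefethen, L. N., {\it ``Approximation Theory and Approximation Practice''}, SIAM, Philadelphia, 2013

Uzna\'nski, P., {\it ``Rectangular matrix multiplication from polynomial products''}, arXiv:2610.10494 (2026)

Yang, W., and T.-S. Lee, J. Chem. Phys. {\bf 103}, 5674 (1995)

\end{document}
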